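\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Minimal unions of planes in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an asymptotically sharp criterion for the Almgren minimality of a union of any fixed number of $d$-planes with angles of order $1/d$. We deduce that increasing the angles can destroy minimality, which answers a question of Liang.
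\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Minimal sets and calibrations}

A closed set $E\subset\R^N$ of locally finite $\HH^d$ measure is \emph{Almgren minimal} if
\begin{equation}\label{eq_almgren}
\HH^d(E\cap\BB)\leq\HH^d(\varphi(E\cap\BB))
\end{equation}
for every closed ball $\BB$ and every Lipschitz map $\varphi\colon\R^N\to\R^N$ which sends $\BB$ into itself and is the identity outside $\BB$. This notion goes back to~\cite{Al} and models soap films. The singularities of minimal sets are described by minimal cones. In $\R^3$, the two-dimensional ones are the plane and the cones $Y$ and $T$ (\cite{Ta}). No such list is available in general.

The measure in (\ref{eq_almgren}) ignores multiplicity, so a deformation can save area by merging several sheets. The usual calibration argument, which integrates one closed form, does not account for this saving. A known remedy is to cut the competitor into one-dimensional slices and to estimate each slice as a network. This is the slicing method of Lawlor~\cite{La4} and Lawlor--Morgan~\cite{LM}. The difficulty is to find slices which lose nothing on the candidate set and little enough elsewhere.

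\subsection{Unions of planes}

The simplest candidates in higher codimension are finite unions of $d$-planes through the origin. The relative position of two such planes $P$, $Q$ is described by their \emph{characteristic angles} $0\leq\theta_1\leq\dots\leq\theta_d\leq\pi/2$, whose cosines are the singular values of the orthogonal projection from $P$ to $Q$.

For oriented planes counted with multiplicity, the minimizing pairs were determined by Nance~\cite{Na} and Lawlor~\cite{La1}. Without multiplicity, Morgan~\cite{Mo} conjectured a condition which amounts to $\sum\theta_j\geq2\pi/3$, and Lawlor~\cite{La3} showed that it is necessary. Liang proved the minimality of two almost orthogonal planes in $\R^4$ (\cite{Li1}), and then of any number of almost orthogonal $d$-planes, $d\geq2$ (\cite{Li2}). The vanishing calibrations of~\cite{La2} are another tool, suited to sheets which have large enough disjoint neighborhoods. We know of no criterion for three or more planes which is sharp, even asymptotically.

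In~\cite[Remark 9.4]{Li2}, Liang considers the family $\alpha=(\alpha^{ab}_j)$ of the characteristic angles of all pairs in a union of planes, and calls it a \emph{minimal angle} when the union is minimal. She asks two questions. If $\alpha$ is a minimal angle and $\alpha\leq\alpha'$ term by term, is $\alpha'$ a minimal angle? Is this true at least when $\alpha'$ lies between two minimal angles?

\subsection{Summary of results}

Section~\ref{section_criterion} deals with $k$ planes of dimension $d$ whose characteristic angles are all of order $1/d$. Each ellipsoid of $\R^d$ turns these planes into $k$ points of a Euclidean space, hence into $k$ rays in the cone over that space. Theorem~\ref{thm_criterion} says that the union is minimal if and only if, for every ellipsoid, the rays solve the Steiner problem in the cone. The equivalence holds up to a dilation of the configuration by a factor which tends to $1$ as $d\to\infty$.

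Section~\ref{section_angles} answers both of Liang's questions in the negative for Almgren minimality. Theorem~\ref{thm_three} gives two unions of three planes with identical characteristic angles, only one of which is minimal. One could then require of a minimal angle either that some corresponding union is minimal, or that all of them are. Theorem~\ref{thm_eight} gives a counterexample with eight planes which is valid under both conventions.

All these results need $d$ to be large. We do not treat the version of the questions for topological minimality, which also appears in~\cite{Li2}.

\section{The minimality criterion}\label{section_criterion}

\subsection{Statement of the criterion}

We write the points of $\R^N=\R^d\times\R^{N-d}$ as $z=(x,y)$. To a linear map $B\colon\R^d\to\R^{N-d}$, we associate the plane
\begin{equation}
P(B)=\{(x,Bx/d)\mid x\in\R^d\}.
\end{equation}
We let $\norm{B}$ denote the operator norm. For a symmetric positive definite $d\times d$ matrix $G$, we set
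\begin{equation}
\norm{B}_G=\frac1d\sqrt{\tr(BGB^T)\tr(G^{-1})},\qquad\norm{B}_1=\frac1d\tr\sqrt{B^TB}.
\end{equation}
The norm $\norm{\cdot}_G$ is Euclidean. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_trace_norm}
\norm{B}_1\leq\norm{B}_G,
\end{equation}
with equality when $B$ is injective and $G=(B^TB)^{-1/2}$.

Let $H$ be a Euclidean space. The \emph{cone over $H$} is $[0,\infty[\times H$ with $\{0\}\times H$ collapsed to an apex $o$. Its distance is given by
\begin{equation}\label{eq_cone}
\dist((\tau,T),(\tau',T'))^2=\tau^2+\tau'^2-2\tau\tau'\cos\min(\abs{T-T'},\pi).
\end{equation}
This is the length distance of $\mathrm{d}\tau^2+\tau^2\abs{\mathrm{d}T}^2$, and a geodesic is either a segment in a flat sector or a union of at most two radial segments ending at $o$ (\cite[Chapter I.5]{BH}). A \emph{network} is a finite connected graph whose vertices are placed in the cone, with a root placed at $o$. Its length is the sum over the edges of the distances between their ends.

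\begin{defi}
A family $\beta=(\beta_1,\dots,\beta_k)$ of points of $H$ is \emph{minimizing} if every network having a vertex at each point $(1,\beta_a)$ has length at least $k$.
\end{defi}

\begin{thm}\label{thm_criterion}
Let $k\geq2$, $K\geq1$ and $\lambda>1$. There exists $d_0=d_0(k,K,\lambda)$ with the following property. Let $d\geq d_0$, let $B_1,\dots,B_k\colon\R^d\to\R^{N-d}$ be linear maps such that
\begin{equation}\label{eq_hypothesis}
\norm{B_a}\leq K,\qquad\abs{(B_a-B_b)x}\geq K^{-1}\abs{x}\quad\text{for $a\ne b$ and $x\in\R^d$},
\end{equation}
and let $E=P(B_1)\cup\dots\cup P(B_k)$.
\begin{enumerate}[label=(\roman*)]
\item If, for every $G$, the family $(\lambda^{-1}B_a)$ is minimizing for the norm $\norm{\cdot}_G$, then $E$ is Almgren minimal.
\item If, for some $G$, the family $(\lambda B_a)$ is not minimizing for the norm $\norm{\cdot}_G$, then $E$ is not Almgren minimal.
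\end{enumerate}
\end{thm}

\begin{rmk}
By Lemma~\ref{lem_angles}, the theorem covers all unions whose characteristic angles lie between two fixed positive multiples of $1/d$. It suffices to write the planes as graphs over the first one.
\end{rmk}

\begin{rmk}
Lemmas~\ref{lem_basic} and~\ref{lem_triangle} show that a pair of points is minimizing exactly when their distance is at least $2\pi/3$ (add a distant third point). For $k=2$, the criterion therefore compares $2\pi/3$ with $\min_G\norm{B_1-B_2}_G=\norm{B_1-B_2}_1$, which is asymptotic to $\sum\theta_j$. This agrees with Morgan's conjecture. For $k\geq3$, the best matrix $G$ may differ from one pair to another, and this is the origin of our counterexamples.
\end{rmk}

\subsection{The one dimensional problem}

Given a family $\beta$ and a network $\Gamma$ with marked vertices $v_a=(\tau_a,T_a)$, $1\leq a\leq k$, not necessarily distinct, we define
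\begin{equation}
S_\beta(\Gamma)=\mathrm{length}(\Gamma)-\sum_a\tau_a\cos\min(\abs{T_a-\beta_a},\pi).
\end{equation}

\begin{lem}\label{lem_basic}
Let $\beta$ be minimizing.
\begin{enumerate}[label=(\roman*)]
\item Every subfamily of $\beta$ is minimizing. So is every family $\beta'$, in any Euclidean space, such that $\abs{\beta_a'-\beta_b'}\geq\abs{\beta_a-\beta_b}$ for all $a,b$.
\item We have $S_\beta(\Gamma)\geq0$ for every marked network.
\item We have $\abs{\beta_a-\beta_b}\geq2\pi/3$ for $a\ne b$. Among any three of the points, two are at distance at least $\sqrt3\arccos(1/3)>2.13$.
\end{enumerate}
\end{lem}

\begin{proof}
A network for a subfamily can be completed by unit radial segments. By Kirszbraun's theorem, $\beta_a'\mapsto\beta_a$ extends to a $1$-Lipschitz map, which induces a $1$-Lipschitz map of the cones. This proves (i).

For (ii), multiply all the radii of $\Gamma$ by a small $h>0$ and join $v_a$ to $(1,\beta_a)$. The new network has length $k+hS_\beta(\Gamma)+O(h^2)$.

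Applying (ii) to one radial segment, we get $\sum_a\cos\min(\abs{T-\beta_a},\pi)\leq1$ for every $T$. We use this at the midpoint of a pair, and at the center of an equilateral triangle. Together with (i), this gives (iii).
\end{proof}

The next lemma uses one calibrating function for each set of terminals, in the spirit of the Dreyfus--Wagner recursion~\cite{DW}.

\begin{lem}\label{lem_triangle}
Let $k\geq3$ and let $\Delta$ be the convex hull of $\beta_1,\beta_2,\beta_3$. Assume that the three sides and the three medians of this triangle have length at least $2\pi/3$. Assume that the points $\beta_a$, $a\geq4$, are at distance at least $\pi$ from $\Delta$ and from each other. Then $\beta$ is minimizing.
\end{lem}

\begin{proof}
For $\gamma\in H$, the function $f_\gamma(\tau,T)=\tau\cos\min(\abs{T-\gamma},\pi/2)$ is non-negative and, by (\ref{eq_cone}), $1$-Lipschitz. We claim that
\begin{equation}\label{eq_merge}
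f_\gamma+f_{\gamma'}\leq\max(f_\gamma,f_{\gamma'},f_{(\gamma+\gamma')/2})\qquad\text{if }\abs{\gamma-\gamma'}\geq2\pi/3.
\end{equation}
We may assume that $T$ is at distance less than $\pi/2$ from $\gamma$ and $\gamma'$. Let $h=\abs{\gamma-\gamma'}/2$ and let $r$ be the distance from $T$ to the midpoint, so that $h,r<\pi/2$. The squared distances from $T$ to $\gamma$ and $\gamma'$ are $h^2+r^2\pm2hr\kappa$ with $\abs{\kappa}\leq1$. Since $u\mapsto\cos\sqrt u$ is convex on $[0,\pi^2]$,
\begin{equation}
\cos\abs{T-\gamma}+\cos\abs{T-\gamma'}\leq\cos(h+r)+\cos(h-r)=2\cos h\cos r\leq\cos r.
\end{equation}
This proves (\ref{eq_merge}).

We set $F_\emptyset=0$, $F_{\{a\}}=f_{\beta_a}$ and, for distinct $a,b\leq3$,
\begin{equation}
F_{\{a,b\}}=\max(f_{\beta_a},f_{\beta_b},f_{(\beta_a+\beta_b)/2}),\qquad F_{\{1,2,3\}}=\sup_{\gamma\in\Delta}f_\gamma.
\end{equation}
For a general set of indices $I$, let $F_I$ be the sum of $F_{I\cap\{1,2,3\}}$ and of the $F_{\{a\}}$ with $a\in I$, $a\geq4$. At each point at most one of these terms is positive, so their sum is their maximum. Thus $F_I$ is $1$-Lipschitz and $F_I(o)=0$. By (\ref{eq_merge}), we have $F_I+F_J\leq F_{I\cup J}$ when $I$ and $J$ are disjoint.

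Consider a network with a vertex at each terminal $(1,\beta_a)$. We may assume that it is a tree. Let $I(v)$ index the terminals among the descendants of a vertex $v$, including $v$. Since $F_{\{a\}}(1,\beta_a)=1$, an induction from the leaves shows that the subtree of these descendants has length at least $\#I(v)-F_{I(v)}(v)$. At the root this bound is $k$.
\end{proof}

Finally, when a minimizing family is dilated, any merging of branches has a definite cost.

\begin{lem}\label{lem_strict}
Let $\mu>1$ and assume that $\mu^{-1}\beta$ is minimizing. Let $\Gamma$ be a marked tree with at most $k$ edges, and let $w=(\tau_*,T_*)$ be a vertex of largest radius. Assume that, for two different indices $a$, the path from $v_a$ to the root contains $w$. Then $S_\beta(\Gamma)\geq c_0\tau_*$, where $c_0=c_0(k,\mu)\in\,]0,1]$.
\end{lem}

\begin{proof}
We normalize $\tau_*=1$. By Lemma~\ref{lem_basic}, both $S_\beta$ and $S_{\beta/\mu}$ are non-negative, so it suffices to modify $\Gamma$ and decrease the functional by a definite amount. One of the two indices satisfies $\abs{\beta_a-T_*}\geq\pi/3$. Let $v_a=w_0,\dots,w_l=w$ be the path from $v_a$ to $w$, and let $\eta=1/(2k+2)$.

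Assume that some $w_i$ has radius at most $\eta$. An edge between $w_i$ and $w$ has length at least $(1-\eta)/k$. We delete it and join $w_i$ to the root. This decreases $S_\beta$ by at least $1/(2k)$.

Otherwise, consider the sequence made of $\beta_a$ and of the $H$-coordinates of $w_0,\dots,w_l$. Two consecutive terms are at distance $\theta\geq\pi/(3k+3)$. If $\theta>\pi$ for the first step, we move the mark $v_a$ to the root. If $\theta>\pi$ for an edge $w_iw_{i+1}$, we replace it by an edge from $w_i$ to the root. In both cases $S_\beta$ decreases by at least $\eta$.

If $\theta\leq\pi$, then $\cos(\theta/\mu)-\cos\theta\geq c$ for some $c=c(k,\mu)>0$. We apply $T\mapsto T/\mu$ to $\Gamma$ and to $\beta$. No term of $S_\beta(\Gamma)$ increases. The radii along the path lie in $[\eta,1]$, so the term containing $\theta$ decreases by at least $c\eta^2/2$.
\end{proof}

\subsection{The choice of the ellipsoids}

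We assume (\ref{eq_hypothesis}) and write $B_{ab}=B_a-B_b$ and $Q_{ab}=B_{ab}^TB_{ab}$ for $a<b$.

\begin{lem}\label{lem_duality}
Let $g=(g_{ab})_{a<b}$ be positive numbers. There exist weights $m_{ab}\geq0$ of sum $1$ such that $A=(\sum m_{ab}Q_{ab})^{1/2}$ satisfies $K^{-1}I\leq A\leq2KI$ and
\begin{equation}\label{eq_duality}
\norm{B_{ab}}_{A^{-1}}^2\leq\frac{(\tr A)^2}{d^2}\,\frac{g_{ab}}{m\cdot g}\qquad\text{for all }a<b.
\end{equation}
\end{lem}

\begin{proof}
We maximize $(\tr A)^2/(m\cdot g)$ over the non-zero $m\geq0$. This function is homogeneous of degree $0$, so we can normalize the sum of the weights, and the bounds on $A$ follow from (\ref{eq_hypothesis}). The derivative of $\tr A$ in $m_{ab}$ is $\frac12\tr(A^{-1}Q_{ab})$. Increasing $m_{ab}$ at a maximum gives $\tr(A^{-1}Q_{ab})/\tr A\leq g_{ab}/(m\cdot g)$, which is (\ref{eq_duality}).
\end{proof}

We will also use the fact that, for any Euclidean norm,
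\begin{equation}\label{eq_zero_sum}
\Big\lVert\sum_ap_aB_a\Big\rVert^2=-\sum_{a<b}p_ap_b\norm{B_{ab}}^2\qquad\text{if }\sum_ap_a=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_criterion} (ii)}

Our competitor is swept out by ellipsoids, as are those of Lawlor in~\cite{La1},~\cite{La3}. If the statement fails, there is a sequence of minimal unions with $d\to\infty$ which satisfy the assumption of (ii).

We first apply Lemma~\ref{lem_duality} with $g_{ab}=\tr(GQ_{ab})$. Then $m\cdot g=\tr(GA^2)\geq(\tr A)^2/\tr(G^{-1})$, so $\norm{B_{ab}}_{A^{-1}}\leq\norm{B_{ab}}_G$. By Lemma~\ref{lem_basic} (i), we can replace $G$ by $A^{-1}$. The distances $\norm{B_{ab}}_G$ are now bounded, and at least $1/K$. Along a subsequence they converge to the distances $\abs{\beta_a-\beta_b}$ of a family $\beta$ in $\R^{k-1}$. For large $d$ we have $\abs{\beta_a-\beta_b}\leq\lambda\norm{B_{ab}}_G$, so $\beta$ is not minimizing.

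We fix a network of length $\ell<k$ for $\beta$. After a projection, its vertices lie over the convex hull of the $\beta_a$. We choose barycentric coordinates for each vertex, taking the obvious ones at the terminals, and we realize the edges by geodesics. We obtain finitely many curves
\begin{equation}
s\mapsto\Big(\tau(s),\sum_ap_a(s)\beta_a\Big),\qquad p_a\geq0,\quad\sum_ap_a=1,
\end{equation}
of total length $\ell$. Each of them is either smooth with $\tau>0$, or a radial segment from $o$ with constant $p$. These curves do not depend on $d$.

Let $\rho(x)=\abs{G^{-1/2}x}$ and $D=\{\rho\leq1\}$. For each curve, we set $r=\tau^{1/d}$ and $M=\sum p_aB_a$, and we consider the surface
\begin{equation}
\Sigma=\bigcup_s\{(x,M(s)x/d)\mid\rho(x)=r(s)\}.
\end{equation}
We write $x=rG^{1/2}\omega$ with $\omega\in\Sph^{d-1}$, so that $\abs{\nabla\rho}=\abs{G^{-1/2}\omega}$. The area element of $\{\rho=r\}$ is $d\,r^{d-1}\abs{D}\abs{\nabla\rho}$ times the uniform probability in $\omega$. Lifting to $P(M)$ multiplies it by at most $(1+K^2/d^2)^{d/2}$. Modulo a vector tangent to the lifted ellipsoid, the velocity in $s$ is $(\xi,(M\xi+\dot Mx)/d)$ with $\abs{\xi}=\abs{\dot r}/\abs{\nabla\rho}$. Hence
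\begin{equation}
\HH^d(\Sigma)\leq(1+O(d^{-1}))\abs{D}\int\!\fint\sqrt{\dot\tau^2+\tau^2\abs{\dot MG^{1/2}\omega}^2\abs{G^{-1/2}\omega}^2}\dm\omega\dm s.
\end{equation}
The fourth moments of the sphere give
\begin{equation}
\fint\abs{\dot MG^{1/2}\omega}^2\abs{G^{-1/2}\omega}^2\dm\omega=\frac{d^2\norm{\dot M}_G^2+2\tr(\dot M^T\dot M)}{d(d+2)}.
\end{equation}
By (\ref{eq_zero_sum}), this converges uniformly to $\abs{\sum\dot p_a\beta_a}^2$. By Jensen's inequality, the total area of the surfaces is at most $(\ell+o(1))\abs{D}$. On the other hand, $E_0=E\cap\{x\in D\}$ has area at least $k\abs{D}$.

It remains to deform $E_0$ into these surfaces. For each $a$, we follow the curves along a simple path from $o$ to the terminal $a$. We parametrize it on $[0,1]$ so that $r$ and $M$ are Lipschitz, with $r(0)=0$, $r(1)=1$ and $M(1)=B_a$. For $0<\rho=\rho(x)\leq1$, we set
\begin{equation}
\varphi(x,B_ax/d)=\frac{r(\rho)}{\rho}\,(x,M(\rho)x/d),
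\end{equation}
and we let $\varphi$ be the identity on the rest of $E$. The planes meet pairwise only at $0$, so $\varphi-\mathrm{id}$ is Lipschitz on $E$. It extends to a compactly supported Lipschitz map on $\R^N$. For large $d$, this contradicts (\ref{eq_almgren}) in a large ball.\qed

\subsection{Proof of Theorem~\ref{thm_criterion} (i)}

We set $\mu=\lambda^{1/3}$ and $P_a=P(B_a)$. The letters $C$, $c$ denote positive constants depending only on $k$, $K$, $\lambda$. The same holds for the constants in $O(\cdot)$, and $d$ is large in terms of them. The Jacobian of $x\mapsto(x,B_ax/d)$ is denoted by $J_a$ and satisfies $1\leq J_a\leq1+C/d$.

\subsubsection{A vector field on \texorpdfstring{$\R^d$}{Rd}}

For $x\ne0$, the numbers $g_{ab}(x)=\abs{B_{ab}x}^2/\abs{x}^2$ lie in $[K^{-2},4K^2]$. On the corresponding cube, we fix a finite smooth partition of unity $(\eta_i)$ and points $g^i$ such that $\mu^{-1}\leq g_{ab}/g^i_{ab}\leq\mu$ on the support of $\eta_i$. This choice does not depend on $d$. Let $m^i$, $A_i$ be given by Lemma~\ref{lem_duality} for $g^i$. We define
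\begin{equation}
V(x)=\sum_i\eta_i(g(x))\frac{A_ix}{\tr A_i},\qquad\beta_a(x)=\frac{B_ax}{\mu d\abs{V(x)}}.
\end{equation}
As $\abs{\nabla(\eta_i\circ g)}\leq C/\abs{x}$, we have
\begin{equation}\label{eq_V}
V\cdot x\geq\frac{c\abs{x}^2}{d},\qquad\abs{V}\leq\frac{C\abs{x}}{d},\qquad\norm{DV}\leq\frac Cd,\qquad\abs{\operatorname{div}V-1}\leq\frac Cd.
\end{equation}

Given $x$, choose among the indices with $\eta_i(g(x))>0$ one for which $\abs{A_ix}/\tr A_i$ is largest. Since $\abs{A_ix}^2=\abs{x}^2\,m^i\cdot g(x)$, inequality (\ref{eq_duality}) yields
\begin{equation}
\frac{\abs{B_{ab}x}^2}{d^2\abs{V}^2}\geq\frac{(\tr A_i)^2}{d^2}\,\frac{g_{ab}(x)}{m^i\cdot g(x)}\geq\mu^{-2}\norm{B_{ab}}^2_{A_i^{-1}}.
\end{equation}
The assumption of (i) and Lemma~\ref{lem_basic} now show that
\begin{equation}\label{eq_beta}
\mu^{-1}\beta(x)\text{ is minimizing for every }x\ne0.
\end{equation}

Let $\Phi_t$ be the flow of $V$. By (\ref{eq_V}), the formula $x=\Phi_t(\omega)$ defines coordinates $(t,\omega)\in\R\times\Sph^{d-1}$ on $\R^d\setminus\{0\}$. We write $\mathrm{d}x=j\dm t\dm\omega$ and we set
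\begin{equation}
\tau(t,\omega)=\int_{-\infty}^tj(t',\omega)\dm t'.
\end{equation}
From $\partial_t\log j=\operatorname{div}V$ and (\ref{eq_V}), we obtain
\begin{equation}\label{eq_flow}
\tau=(1+O(d^{-1}))j,\qquad\partial_t\log\tau\geq\tfrac12,\qquad\abs{\partial_t\log\abs{V}}+\abs{\partial_t\beta_a}\leq C/d.
\end{equation}
Moreover $\abs{\beta_a}\leq R$ for a constant $R=R(K)$.

\subsubsection{The slices}

We need a projection onto $\R^d$ which is adapted to each plane in its vicinity. Let $e_a=y-B_ax/d$. The $x$-coordinate of the orthogonal projection of $z$ onto $P_a$ is
\begin{equation}
\pi_a(z)=x+d^{-1}(I+d^{-2}B_a^TB_a)^{-1}B_a^Te_a.
\end{equation}
Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty[$. We define
\begin{equation}
X(z)=x+\sum_a\chi\left(\frac{4Kd\abs{e_a}}{\abs{x}}\right)(\pi_a(z)-x)
\end{equation}
for $x\ne0$, and $X(0,y)=0$. The cutoffs have disjoint supports in $\{x\ne0\}$ because $d\abs{e_a-e_b}\geq\abs{x}/K$. Thus $X=\pi_a$ on $U_a=\{4Kd\abs{e_a}<\abs{x}\}$, and $X=x$ on $E$.

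On the support of the $a$-th cutoff, $\abs{\pi_a-x}\leq C\abs{x}/d^2$. The gradients of this cutoff in $x$ and in $y$ are bounded by $C/\abs{x}$ and $Cd/\abs{x}$ respectively. Therefore
\begin{equation}\label{eq_X}
\abs{X-x}\leq C\abs{x}/d^2,\qquad\norm{D_xX-I}\leq C/d^2,\qquad\norm{D_yX}\leq C/d.
\end{equation}
In particular $\norm{DX}^2\leq1+C/d^2$, so that $\norm{DX}^{d-1}\leq1+C/d$.

From now on, $t$, $\omega$, $j$, $\tau$, $V$ and $\beta_a$ are regarded as functions on $\{x\ne0\}\subset\R^N$, by composition with $X$. The \emph{slices} $L_\omega$ are the fibers of the submersion $z\mapsto\omega$. Let $W$ be the reciprocal of its $(d-1)$-dimensional Jacobian. The coarea formula (\cite[3.2.22]{Fe}) gives, for every $d$-rectifiable compact set $F$,
\begin{equation}\label{eq_coarea}
\HH^d(F)\geq\int_{\Sph^{d-1}}\int_{F\cap L_\omega}W\dm\HH^1\dm\omega.
\end{equation}
The Jacobian of $\omega$ on $\R^d$ is $\abs{V}/j$. On $P_a$, the area element is $J_aj\dm t\dm\omega$ and the slices have velocity $V_a=(V,B_aV/d)$. Hence
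\begin{equation}\label{eq_weight}
W\geq\left(1-\frac Cd\right)\frac{j}{\abs{V}}\quad\text{everywhere},\qquad W=\frac{J_aj}{\abs{V_a}}\quad\text{on }U_a.
\end{equation}

\subsubsection{The calibrations}

Let $c_0$ be the constant of Lemma~\ref{lem_strict} and let $\varepsilon=c_0/(2k)$. We define
\begin{equation}
\vartheta_a=\min\left(\frac{\dist(z,P_a)}{\mu\abs{V}},\pi-\varepsilon\right),\qquad\Psi_a=J_a\tau\cos\vartheta_a.
\end{equation}
Let $T$ be the nearest point to $y/(\mu\abs{V})$ in the closed ball of radius $R$ centered at $0$ in $\R^{N-d}$. We consider $\Lambda=(\tau,T)$ as a map into the cone over $\R^{N-d}$.

\begin{lem}\label{lem_calibration}
If $\gamma$ is a simple Lipschitz arc from $z$ to $z'$ contained in a slice, then
\begin{align}
\int_\gamma W\dm\HH^1&\geq\Psi_a(z)-\Psi_a(z'),\label{eq_outer}\\
\int_\gamma W\dm\HH^1&\geq(1-C/d)\dist(\Lambda(z),\Lambda(z')).\label{eq_inner}
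\end{align}
\end{lem}

\begin{proof}
Dots denote derivatives along $\gamma$. Let $\dot z^\perp$ be the component of $\dot z$ orthogonal to $P_a$, and set
\begin{equation}
u=\abs{\dot\tau}=j\abs{\dot t},\qquad v=\frac{j\abs{\dot y}}{\abs{V}},\qquad v'=\frac{j\abs{\dot z^\perp}}{\abs{V_a}}.
\end{equation}
We have $\dot X=\dot tV$, so (\ref{eq_X}) gives $\abs{\dot t}\abs{V}\leq\abs{\dot x}+C\abs{\dot z}/d$. We also have $\abs{\dot z^\perp}\leq\abs{\dot y}+C\abs{\dot z}/d$. With (\ref{eq_weight}), it follows that
\begin{equation}\label{eq_speed}
W\abs{\dot z}\geq(1-C/d)\sqrt{u^2+\max(v,v')^2}.
\end{equation}
The derivative of $T$ is at most $1/\abs{V}$ with respect to $y$, and at most $R$ with respect to $\log\abs{V}$. Thus $\tau\abs{\dot T}\leq(1+C/d)v+Cu/d$ by (\ref{eq_flow}), and (\ref{eq_inner}) follows.

In the same way, almost everywhere along $\gamma$,
\begin{equation}
\tau\abs{\dot\vartheta_a}\leq(1+C/d)\mu^{-1}v'+C\vartheta_au/d.
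\end{equation}
Since $\vartheta_a\leq C\sin\vartheta_a$ and $\mu>1$, we deduce that
\begin{align}
J_a^{-1}\abs{\dot\Psi_a}&\leq\left(\abs{\cos\vartheta_a}+\tfrac Cd\sin^2\vartheta_a\right)u+\left(1+\tfrac Cd\right)\mu^{-1}\sin(\vartheta_a)\,v'\\
&\leq(1-c\sin^2\vartheta_a)\sqrt{u^2+v'^2}.
\end{align}
On $U_a$, we have $\abs{\dot z}^2=\dot t^2\abs{V_a}^2+\abs{\dot z^\perp}^2$, so $W\abs{\dot z}=J_a\sqrt{u^2+v'^2}$ exactly. Outside $U_a$, we have $\dist(z,P_a)\geq c\abs{x}/d$ by Lemma~\ref{lem_angles}. Then $\sin\vartheta_a\geq c$, and this gain absorbs the error in (\ref{eq_speed}). In both cases $\abs{\dot\Psi_a}\leq W\abs{\dot z}$, which proves (\ref{eq_outer}).
\end{proof}

We also need to compare $\Psi_a$ with the terms of $S_\beta$. By (\ref{eq_X}), we have $y-B_aX/d=e_a+O(\abs{x}/d^3)$, and $\abs{e_a}=(1+O(d^{-2}))\dist(z,P_a)$ by Lemma~\ref{lem_angles}. As $T$ and $\beta_a$ lie in the ball of radius $R$, it follows that
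\begin{equation}
\abs{T-\beta_a}\leq\frac{\dist(z,P_a)}{\mu\abs{V}}+\frac Cd.
\end{equation}
Fix a slice and a time $t_*$, and let $\tau_*$, $\beta^*$ be the values of $\tau$, $\beta$ at that time. For $t\leq t_*$, the estimates (\ref{eq_flow}) give
\begin{equation}
\tau\abs{\beta_a-\beta_a^*}\leq\tau_*e^{-(t_*-t)/2}\,C(t_*-t)/d\leq C\tau_*/d.
\end{equation}
Thus, at every point of the slice where $t\leq t_*$,
\begin{equation}\label{eq_frozen}
\Psi_a\leq\tau\cos\min(\abs{T-\beta_a^*},\pi)+(\varepsilon+C/d)\tau_*.
\end{equation}

\subsubsection{Conclusion}

Let $\varphi$ and $\BB$ be as in (\ref{eq_almgren}). Choose $t_0$ so large that $X(\BB)$ lies in the interior of the set $D=\{0\}\cup\{t\leq t_0\}\subset\R^d$. Let $E_0=E\cap\{x\in D\}$ and $F=\varphi(E_0)$. It suffices to prove that $\HH^d(F)\geq\HH^d(E_0)=\abs{D}\sum_aJ_a$. Since $\abs{D}=\int\tau(t_0,\omega)\dm\omega$, this follows from (\ref{eq_coarea}) once we know that
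\begin{equation}\label{eq_goal}
\int_{F\cap L_\omega}W\dm\HH^1\geq\tau(t_0,\omega)\sum_aJ_a
\end{equation}
for every $\omega$. We fix $\omega$ and we may assume that the left-hand side is finite.

Let $z_a$ be the point of $P_a\cap L_\omega$ where $t=t_0$, so that $\Psi_a(z_a)=J_a\tau(t_0,\omega)$. Let $t_1<t_0$ and $\tau_1=\tau(t_1,\omega)$. By Lemma~\ref{lem_arc}, there is a simple Lipschitz arc $\gamma_a\subset\varphi(P_a\cap E_0)\cap L_\omega$ from $z_a$ to the level $\{t=t_1\}$. We stop it when it first reaches this level. It contains no $z_b$ with $b\ne a$, because $z_b\notin P_a\cup\BB$.

For $a=2,\dots,k$ in turn, we stop $\gamma_a$ at its first meeting with the preceding, already shortened, arcs. We call \emph{junctions} these meeting points when they satisfy $t>t_1$. There are at most $k-1$ of them, and they cut the arcs into non-overlapping pieces. Exactly one piece leaves each junction, along the arc of lowest index containing it.

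We remove the $k$ pieces which start at the points $z_a$, and we identify all the endpoints at level $t_1$ to a root. What remains is a tree $\Gamma$ with at most $k-1$ edges. We mark as $v_a$ the end of the piece starting at $z_a$. We place the root at $o$ and each junction $z$ at $\Lambda(z)$.

If there is no junction, (\ref{eq_outer}) gives (\ref{eq_goal}) up to an error $C\tau_1$. Otherwise, let $t_*$ be the largest time of a junction. We apply (\ref{eq_outer}) and (\ref{eq_frozen}) to the removed pieces, and (\ref{eq_inner}) to the others. Moving the endpoints at level $t_1$ to $o$ costs at most $C\tau_1$, and each edge of $\Gamma$ has length at most $2\tau_*$. We obtain
\begin{equation}
\int_{F\cap L_\omega}W\dm\HH^1\geq\tau(t_0,\omega)\sum_aJ_a+S_{\beta^*}(\Gamma)-(k\varepsilon+C/d)\tau_*-C\tau_1.
\end{equation}
Every junction lies on the paths from at least two marks to the root. By (\ref{eq_beta}) and Lemma~\ref{lem_strict}, we have $S_{\beta^*}(\Gamma)\geq c_0\tau_*$. As $k\varepsilon=c_0/2$ and $d$ is large, we again get (\ref{eq_goal}) up to $C\tau_1$. We conclude by letting $t_1\to-\infty$.\qed

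\section{The characteristic angles}\label{section_angles}

\subsection{Two counterexamples}

The \emph{angle family} of $k$ planes is $\alpha=(\alpha_j^{ab})$, where $\alpha_1^{ab}\leq\dots\leq\alpha_d^{ab}$ are the characteristic angles between the planes $a$ and $b$. A \emph{realization} of $\alpha$ is a union of $k$ planes of dimension $d$, in any Euclidean space, whose angle family is $\alpha$.

\begin{thm}\label{thm_three}
For every sufficiently large multiple $d$ of $3$, there are two unions of three linearly independent $d$-planes with the same angle family, one of which is Almgren minimal while the other is not.
\end{thm}

\begin{thm}\label{thm_eight}
For every sufficiently large multiple $d$ of $3$, there are two angle families $\alpha$ and $\alpha'$, each realized by eight linearly independent $d$-planes, such that
\begin{enumerate}[label=(\roman*)]
\item $0<\alpha_j^{ab}<\alpha_j'^{ab}<\pi/2$ for all $a<b$ and all $j$;
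\item every realization of $\alpha$ is Almgren minimal;
\item no realization of $\alpha'$ is Almgren minimal.
\end{enumerate}
\end{thm}

\begin{rmk}
Unions of mutually orthogonal $d$-planes are minimal for $d\geq2$ (\cite[Theorem 1.1]{Li2}). Hence $\alpha'$ lies between two minimal angles, and the second question of~\cite[Remark 9.4]{Li2} has a negative answer as well.
\end{rmk}

In both proofs, $d=3n$ and $\Pi_1,\Pi_2,\Pi_3$ are the orthogonal projections onto the three blocks of $\R^d=(\R^n)^3$. The maps $\iota_a,\iota_a'\colon\R^d\to\R^{N-d}$ are linear isometries with mutually orthogonal ranges. We fix $s=2.1$, $s'=2.11$ and $\lambda=1.001$, so that
\begin{equation}\label{eq_numbers}
2\pi/3<s/\lambda\qquad\text{and}\qquad\lambda s'<2.13.
\end{equation}
For three maps $B_1,B_2,B_3$, the medians are $M_c=B_c-\frac12(B_a+B_b)$, where $\{a,b,c\}=\{1,2,3\}$.

\subsection{Proof of Theorem~\ref{thm_three}}

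In the first union, each plane is tilted mainly in its own block. We set $B_a=\iota_aD_a$, where $D_a=\frac{3s}2\Pi_a+\frac1{200}I$. For $M=\sum p_aB_a$, we have $M^TM=\sum p_a^2D_a^2$, whence $\norm{M}_1\geq\frac s2\sum\abs{p_a}$. Thus
\begin{equation}
s\leq\norm{B_a-B_b}_1\leq s+\tfrac1{100}=s',\qquad\norm{M_c}_1\geq s.
\end{equation}
By (\ref{eq_trace_norm}), (\ref{eq_numbers}) and Lemma~\ref{lem_triangle}, the family $(\lambda^{-1}B_a)$ is minimizing for every $G$. Condition (\ref{eq_hypothesis}) holds with $K$ independent of $d$, so the union is minimal for large $d$.

Let $D_{a,j}$ be the diagonal entries of $D_a$. The cosines of the characteristic angles between $P(B_a)$ and $P(B_b)$ are
\begin{equation}\label{eq_cosines}
(1+D_{a,j}^2/d^2)^{-1/2}(1+D_{b,j}^2/d^2)^{-1/2},\qquad1\leq j\leq d.
\end{equation}
After reordering, the three pairs have the same angles $\theta_1,\dots,\theta_d$.

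In the second union, the three planes are tilted in the same coordinates. We set $B_a'=\iota_aD$, where $D$ is diagonal with entries $d\sqrt{1/\cos\theta_j-1}$. By (\ref{eq_cosines}), each pair again has the angles $\theta_j$. The maps $B'_a$ satisfy (\ref{eq_hypothesis}) uniformly in $d$. For $G=D^{-1}$, Lemma~\ref{lem_angles} gives
\begin{equation}
\norm{B_a'-B_b'}_G=\frac{\sqrt2\tr D}{d}=(1+o(1))\sum_j\theta_j\leq s'+o(1).
\end{equation}
By (\ref{eq_numbers}) and Lemma~\ref{lem_basic} (iii), the family $(\lambda B_a')$ is not minimizing for this $G$ when $d$ is large. Hence the second union is not minimal. In both unions the maps are injective with orthogonal ranges, so the planes are linearly independent.\qed

\subsection{Proof of Theorem~\ref{thm_eight}}

We add five auxiliary planes, whose angles force the first three planes to behave as in one or the other union above.

\subsubsection{The construction}

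We define
\begin{equation}
B_a=\tfrac{3s}2\iota_a\Pi_a\quad(a\leq3),\qquad B_a=L\iota_a\Pi_1\quad(a=4,5),\qquad B_{5+c}=B_c+LM_c\quad(c\leq3).
\end{equation}
Then $\norm{B_a-B_b}_1=\norm{M_c}_1=s$ for $a<b\leq3$ and $c\leq3$. The five maps multiplied by $L$ are non-zero and distinct. We can therefore fix $L$, independently of $n$, so that $\norm{B_a-B_b}_1\geq7$ whenever $a<b$ and $b\geq4$.

Next, we identify the range of $\Pi=\Pi_1+\Pi_2$ with $\mathbf{C}^n$. We set $r=\sqrt3s'/2$ and, for $L'>r$,
\begin{gather}
B_a'x=r\,\iota_1(e^{2\pi ia/3}\Pi x)\quad(a\leq3),\\
B_4'x=-B_5'x=L'\iota_1(\overline{\Pi x}),\qquad B_a'=L'\iota_a\quad(a\geq6).
\end{gather}
For $a<b\leq5$, the map $B_a'-B_b'$ has rank $2n$. Its non-zero singular values are
\begin{itemize}
\item all equal to $3s'/2$, if $b\leq3$;
\item equal to $L'+r$ and $L'-r$, each $n$ times, if $a\leq3<b$;
\item all equal to $2L'$, if $(a,b)=(4,5)$.
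\end{itemize}
For $b\geq6$, all the singular values are at least $L'$. Since $B_a-B_b$ has rank at most $2n$ for $a<b\leq5$, we can fix $L'$ so that, for every pair, the ordered singular values of $B_a-B_b$ and $B_a'-B_b'$ satisfy $\sigma_j\leq\sigma_j'$.

Let $0<\varepsilon<1$ be small. We let $\alpha$ be the angle family of the planes $P(B_a+\varepsilon\iota_a')$ and $\alpha'$ that of the planes $P(B_a'+2\varepsilon\iota_a')$. Each of these systems is linearly independent. The singular values of the differences have become
\begin{equation}
\sqrt{\sigma_j^2+2\varepsilon^2}<\sqrt{\sigma_j'^2+8\varepsilon^2},
\end{equation}
and they range in a finite set independent of $n$. Thus (i) follows from Lemma~\ref{lem_angles} for large $d$.

Consider now an arbitrary realization of $\alpha$ or $\alpha'$. We write its planes as graphs $P(\tilde B_a)$ over the first one. For large $d$, the norms $\norm{\tilde B_a}$ are bounded independently of $\varepsilon$ and $d$. By Lemma~\ref{lem_angles}, if $d$ is large in terms of $\varepsilon$, the singular values of $\tilde B_a-\tilde B_b$ are at least $\varepsilon$, and they are within $3\varepsilon$ of the $\sigma_j$ (for $\alpha$) or the $\sigma_j'$ (for $\alpha'$). In particular (\ref{eq_hypothesis}) holds with $K=K(\varepsilon)$. The constants in $O(\cdot)$ below are absolute. We first choose $\varepsilon$ small and then $d$ large.

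\subsubsection{The realizations of \texorpdfstring{$\alpha$}{alpha}}

The numbers $\norm{\tilde B_a-\tilde B_b}_I^2$ and $\norm{B_a-B_b}_I^2$ differ by $O(\varepsilon)$. The combination $B_{5+c}-B_c-LM_c$ vanishes and its coefficients have sum zero. By (\ref{eq_zero_sum}), the medians $\tilde M_c$ of the realization satisfy
\begin{equation}
\norm{\tilde B_{5+c}-\tilde B_c-L\tilde M_c}_I=O(\sqrt\varepsilon).
\end{equation}
The same bound holds in $\norm{\cdot}_1$ by (\ref{eq_trace_norm}), and $\norm{\tilde B_{5+c}-\tilde B_c}_1=Ls+O(\varepsilon)$. Hence $\norm{\tilde M_c}_1=s+O(\sqrt\varepsilon)$.

In the norm $\norm{\cdot}_1$, the sides of the triangle $\tilde B_1\tilde B_2\tilde B_3$ have length $s+O(\varepsilon)$. The other five points are at distance at least $7-s-O(\varepsilon)>\lambda\pi$ from this triangle and from each other. By (\ref{eq_trace_norm}), all these lower bounds hold for every $\norm{\cdot}_G$. For small $\varepsilon$, Lemma~\ref{lem_triangle} applies to $(\lambda^{-1}\tilde B_a)$, and Theorem~\ref{thm_criterion} (i) proves (ii).

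\subsubsection{The realizations of \texorpdfstring{$\alpha'$}{alpha'}}

Let $Q$ be the orthogonal projection of $\R^d$ onto the singular directions of $\tilde B_4-\tilde B_5$ with the $2n$ largest singular values, and let $Q^\perp=I-Q$. For $a\leq3$, we set $Y=\tilde B_4-\tilde B_a$ and $Z=\tilde B_a-\tilde B_5$. Then
\begin{equation}
\norm{YQ}_1+\norm{ZQ}_1\geq\norm{(\tilde B_4-\tilde B_5)Q}_1=\tfrac43L'+O(\varepsilon)=\norm{Y}_1+\norm{Z}_1+O(\varepsilon).
\end{equation}
It follows that $\norm{Y}_1-\norm{YQ}_1=O(\varepsilon)$, so $\norm{YQ^\perp}_1=O(\sqrt\varepsilon)$ by Lemma~\ref{lem_split}.

Let $M=\tilde B_a-\tilde B_b$ with $a<b\leq3$. By subtraction $\norm{MQ^\perp}_1=O(\sqrt\varepsilon)$, and therefore
\begin{equation}
\norm{MQ^\perp}_I^2\leq\norm{M}\,\norm{MQ^\perp}_1=O(\sqrt\varepsilon).
\end{equation}
We also have $\norm{M}_I^2=\frac32s'^2+O(\varepsilon)$. With $G=Q+\varepsilon^{-1/4}Q^\perp$, we get
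\begin{equation}
\norm{M}_G^2\leq\left(\tfrac32s'^2+O(\varepsilon^{1/4})\right)\left(\tfrac23+\tfrac13\varepsilon^{1/4}\right)=s'^2+O(\varepsilon^{1/4}).
\end{equation}
For small $\varepsilon$, the three points $\lambda\tilde B_1,\lambda\tilde B_2,\lambda\tilde B_3$ have mutual distances less than $2.13$ in this norm. By Lemma~\ref{lem_basic} (iii), the family $(\lambda\tilde B_a)$ is not minimizing, and Theorem~\ref{thm_criterion} (ii) proves (iii).\qed

\begin{appendices}

\section{Two facts of linear algebra}

\begin{lem}\label{lem_angles}
Let $\norm{B},\norm{B'}\leq K$ and let $\sigma_1\leq\dots\leq\sigma_d$ be the singular values of $B-B'$. For large $d$, the characteristic angles between $P(B)$ and $P(B')$ satisfy $d\,\theta_j=(1+O(d^{-2}))\sigma_j$. Moreover,
\begin{equation}
\dist((x,y),P(B'))=(1+O(d^{-2}))\abs{y-B'x/d}.
\end{equation}
The constants depend only on $K$.
\end{lem}

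\begin{proof}
The map $(x,y)\mapsto(I+d^{-2}B'B'^T)^{-1/2}(y-B'x/d)$ vanishes on $P(B')$ and is an isometry on its orthogonal complement. This gives the second claim. Composing it with an isometric parametrization of $P(B)$, we see that the $\sin\theta_j$ are the singular values of
\begin{equation}
d^{-1}(I+d^{-2}B'B'^T)^{-1/2}(B-B')(I+d^{-2}B^TB)^{-1/2}.
\end{equation}
The outer two matrices are $I+O(d^{-2})$, and the first claim follows.
\end{proof}

\begin{lem}\label{lem_split}
If $Q$ is an orthogonal projection of $\R^d$ and $Q^\perp=I-Q$, then $\norm{MQ}_1^2+\norm{MQ^\perp}_1^2\leq\norm{M}_1^2$ for every linear map $M$ on $\R^d$.
\end{lem}

\begin{proof}
The number $d\norm{M}_1$ is the maximum of $\tr(U^TM)$ over $\norm{U}\leq1$. Let $U$ and $U'$ be optimal for $MQ$ and $MQ^\perp$. For every $\phi$, the map $\cos\phi\,UQ+\sin\phi\,U'Q^\perp$ has norm at most $1$. Hence $\cos\phi\norm{MQ}_1+\sin\phi\norm{MQ^\perp}_1\leq\norm{M}_1$, and we optimize in $\phi$.
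\end{proof}

\section{Arcs in a slice}

We use Browder's theorem~\cite{Br}: if $Y\subset\R^d$ is a closed ball and $h\colon[0,1]\times Y\to Y$ is continuous, then $\{(s,x)\mid h(s,x)=x\}$ contains a compact connected set which meets both $\{s=0\}$ and $\{s=1\}$. The notation is that of the end of Section~\ref{section_criterion}.

\begin{lem}\label{lem_arc}
If $\int_{F\cap L_\omega}W\dm\HH^1<\infty$ and $t_1<t_0$, then $\varphi(P_a\cap E_0)\cap L_\omega$ contains a simple Lipschitz arc from $z_a$ to the level $\{t=t_1\}$.
\end{lem}

\begin{proof}
Let $\psi(x)=\varphi(x,B_ax/d)$ and $f=X\circ\psi$. The map $f$ is continuous. For each $x$, either $(x,B_ax/d)\notin\BB$ and $f(x)=x$, or both $x$ and $f(x)$ belong to $X(\BB)$.

Let $\zeta\colon[0,1]\to D$ be a continuous parametrization of the flow line of $\omega$, from $\zeta(0)=0$ to $\zeta(1)=\Phi_{t_0}(\omega)$. We apply Browder's theorem to the bounded map $h(s,x)=x-f(x)+\zeta(s)$. This gives a compact connected set of solutions of $f(x)=\zeta(s)$ which meets $\{s=0\}$ and $\{s=1\}$. All these solutions have $x\in D$, and the only solution for $s=1$ is $x=\zeta(1)$. The image of this set by $\psi$ is a continuum $Z\subset\varphi(P_a\cap E_0)$. It is contained in $L_\omega\cup\{x=0\}$, it contains $z_a$ and it meets $\{x=0\}$.

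In a continuum, each component of a proper closed subset meets the boundary of that subset. Thus the component of $z_a$ in $Z\cap L_\omega\cap\{t\geq t_1\}$ meets $\{t=t_1\}$. The weight $W$ is bounded below by a positive number on this compact set, which therefore has finite length. Any two points of a continuum of finite length are joined in it by a simple rectifiable arc (\cite[Lemma 3.12]{Fa}).
\end{proof}

\end{appendices}

\end{document}
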